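\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Distribution-free and minimax rates for entropic transfer operators}
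\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropic transfer operators approximate the transfer operator of a stochastic system from $N$ observed transitions, by blurring with entropic self-transport plans at regularization $\eps$. The error bound of Bi, Sarrazin, Schmitzer and Stier is exponential in $1/\eps$ and requires a smooth cost on a Euclidean domain. We show that for every system on every compact metric space the kernel of the regularized operator is recovered in $L^1$ at rate $\sqrt{M_\mu M_\nu/N}$, with an absolute constant. Here $M_\mu$ and $M_\nu$ are covering numbers of the two marginals at the blur scale. If small balls have at least polynomial mass, we obtain corresponding rates with high probability in Hilbert--Schmidt norm and for the whole sequence of singular values. No invariance, doubling, connectivity or positive definiteness is assumed. Minimax lower bounds show that the exponents of $N$ and $\eps$ in the kernel estimates are optimal.
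\end{abstract}

\section{Introduction}
\subsection{Motivation and related work}

\paragraph{Estimating transfer operators.}
One step of a stochastic system on a state space $\X$ is encoded by the joint law $\pi$ of the states before and after the step. If $\mu$ and $\nu$ are its marginals, the transfer operator $T:L^2(\mu)\to L^2(\nu)$ propagates densities, and its leading spectral components reveal metastable or coherent structures \cite{DJ,Fro}. Since $T$ need not be compact, it is smoothed before it is estimated from samples $(x_i,y_i)_{i=1}^N$ of $\pi$. Less smoothing requires more data, and this article determines how much more.

\paragraph{Entropic transfer operators.}
Junge, Matthes and Schmitzer \cite{JMS} proposed to smooth with entropic transport plans, which respect the marginals and need no mesh. Bi, Sarrazin, Schmitzer and Stier \cite{BSSS} extended the method to stochastic and non-stationary systems. They blur $T$ on both sides to obtain an operator $T^\eps$, and compare it with an extension $T_N^{A,\eps}$ of its empirical counterpart $T_N^\eps$. At a fixed confidence level their main result \cite[Section 2.3]{BSSS} reads
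\begin{equation}\label{eq:old}
\|T_N^{A,\eps}-T^\eps\|_{\HS}\lesssim
\frac{W_2(\mu_N,\mu)+W_2(\nu_N,\nu)}{\eps^{1+\max\{D_\mu,D_\nu\}}}
+\frac{e^{C/\eps}}{\eps^{d_0/2+D_\mu+D_\nu}\sqrt N}
+\frac{\sqrt{\log N}}{\eps^{1+D_\mu+D_\nu}\sqrt N}.
\end{equation}
It assumes that $\X\subset\R^{d_0}$ has Lipschitz boundary, that the cost has more than $d_0/2+1$ derivatives, and that $\delta$-balls centered in the supports have mass $\gtrsim\delta^{D_\mu}$ and $\gtrsim\delta^{D_\nu}$. Because of the second term, the bound is informative only for $\eps\gtrsim1/\log N$. Because of the first, the resulting spectral estimates are in general slower than $N^{-1/2}$, even for fixed $\eps$.

\paragraph{Sample complexity of entropic plans.}
The exponential factor comes from the estimation of entropic potentials, and it is also present in \cite{RS}. Parametric rates with polynomial constants are known under further structure: a marginal on a manifold \cite{Str}, densities bounded above and below on convex sets \cite{GNS}, or a stability hypothesis on the Sinkhorn map \cite{Bel}. Self-transport with a Gaussian kernel has been analyzed for smooth densities on tori and manifolds \cite{WR,CL}.

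Without such structure, Stromme \cite{Str} proved bounds in terms of covering numbers, with the slower rate $N^{-1/4}$ for the plan. For two unrelated marginals such a loss is unavoidable. Leung, Okada and Wong \cite{LOW} showed that for the quadratic cost on $[0,1]^{d_0}$, $d_0>4$, and $\eps\lesssim1/\log N$, the minimax squared Hellinger risk for the density of the plan is $\min\{1,(N\eps^{d_0/2})^{-1/2}\}$ up to logarithms. We will see that transporting a sample onto itself achieves the square of this order, for every measure.

\subsection{Contribution and outline}
The remainder of Section 1 fixes notation and lists the standard results that we use. The operators are defined in Section \ref{sec:def}. They are those of \cite{BSSS}, without modification.

\paragraph{A fast rate for self-transport.}
Let $M_\mu$ be the least number of cells into which $\spt\mu$ can be divided such that the cost is at most $\eps$ within each cell. \textbf{Theorem \ref{thm:self}} bounds the expected relative entropy between the empirical and the true self-transport kernel by $CM_\mu/N$, where $C$ is absolute. The difficulty is that $e^{-c/\eps}$ need not be positive definite, so that the linearized scaling equation can be almost singular. In Section \ref{sec:prelim} we show that a suitable trace of its inverse is nevertheless $O(M_\mu)$, and that deleting one sample changes the other scaling factors by a bounded ratio. We then sum the effect of one deletion over all sample sizes $n\ge N$.

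\paragraph{Convergence for arbitrary systems.}
\textbf{Theorem \ref{thm:free}} states that the kernels of $T_N^\eps$ and $T^\eps$ satisfy
\[
\E\min\big\{1,\|t_N^\eps-t^\eps\|_{L^1(\mu\otimes\nu)}\big\}\le C\sqrt{M_\mu M_\nu/N}
\]
for all $\pi$, $\eps$ and $N$. The cost only has to be continuous, symmetric, non-negative and zero on the diagonal.

\paragraph{Convergence in Hilbert--Schmidt norm.}
Under the lower mass bound of \cite{BSSS}, on any compact metric space, \textbf{Theorem \ref{thm:HS}} replaces the last two terms of \eqref{eq:old} by
\[
\Delta=\sqrt{\frac{\log(2/\tau)}{N\,h^{D_\mu+D_\nu}}}
\]
with probability $1-\tau$, as soon as $\Delta$ is below a constant. It also lowers the coefficient of the first term. The blur scale is $h=\eps$ for a general Lipschitz cost. For the squared distance it is $h=\sqrt{\eps/\log(1/\eps)}$, and $h=\sqrt\eps$ if matching upper mass bounds hold. Proposition \ref{prop:one} gives a mean square bound when only one marginal satisfies a mass bound.

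\paragraph{Further convergence results.}
If $T$ has a $\beta$-H\"older kernel, Corollary \ref{cor:holder} gives convergence to $T$ itself at rate $N^{-\beta/(2\beta+D_\mu+D_\nu)}$, with an extra logarithm in the absence of upper mass bounds. Only logarithmic rates follow from \eqref{eq:old}. \textbf{Theorem \ref{thm:sv}} bounds the $\ell^2$ distance between the singular values of $T_N^\eps$ and $T^\eps$ by a multiple of $\Delta$, with no Wasserstein term.

\paragraph{Examples and lower bounds.}
\textbf{Theorem \ref{thm:lower}} shows that no estimator improves on our rates for the kernels $t^\eps$ and $t$, even if the marginals are regular and known. Section \ref{sec:examples} shows that covering numbers alone cannot control the Hilbert--Schmidt error.

\paragraph{Scope and relation to earlier techniques.}
We treat independent samples and integral norms of kernels. The stationary variant in \cite[Section 2.5]{BSSS}, which transports $\nu_N$ to $\mu_N$, is a different estimator and is not covered. We do not decide whether the logarithm in $h$ is necessary, and we do not optimize constants or the coefficient of the Wasserstein term.

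Bounding entropic kernels by masses of cells follows \cite{Str,BSSS}. Reverse martingales of symmetric statistics \cite{Berk} and leave-one-out arguments \cite{BE} are classical. The comparison of Hessians in Lemma \ref{lem:loo} is in the spirit of self-concordance \cite{Bach}, and the passage to covariance operators in Theorem \ref{thm:sv} follows \cite{KG,RBD}.

\subsection{Setting and notation}
The space $(\X,d)$ is compact and metric, with open balls $B(x,\delta)$. The set of couplings of $\mu$ and $\nu$ is $\Pi(\mu,\nu)$, and $W_2$ is the quadratic Wasserstein distance. Vector norms are written $|\cdot|$, $|\cdot|_1$, $|\cdot|_\infty$, and functions of vectors act entrywise. We write $\one$ for the vector of ones, $\preceq$ for the order of quadratic forms, and $(f\oplus f)(x,y)=f(x)+f(y)$. Up to and including Section \ref{sec:free}, $C$ is an absolute constant that may change between occurrences.

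\subsection{Entropic self-transport}\label{sec:eot}
The following is assumed everywhere.

\begin{assumption}\label{ass:cost}
The cost $c:\X\times\X\to[0,\infty)$ is continuous, symmetric, and zero on the diagonal.
\end{assumption}

Fix $\eps>0$ and put $K=e^{-c/\eps}$. For each probability measure $\rho$ there is a unique positive continuous function $u_\rho$ with
\begin{equation}\label{eq:sink}
u_\rho(x)\int K(x,y)u_\rho(y)\dd\rho(y)=1\qquad\text{for all }x\in\X,
\end{equation}
see \cite[Section 1.4]{BSSS}. The kernel $k_\rho(x,y)=u_\rho(x)K(x,y)u_\rho(y)$ is the density, with respect to $\rho\otimes\rho$, of the optimal entropic plan from $\rho$ to itself. Its integral operator on $L^2(\rho)$ is denoted by $G_\rho$.

By \eqref{eq:sink} we have $1\le(\int u_\rho\dd\rho)^2\le1/\min K$, and the functions $\log u_\rho$ are bounded and equicontinuous, uniformly in $\rho$. The Arzel\`a--Ascoli theorem and uniqueness then show that $u_{\rho_n}\to u_\rho$ uniformly whenever $\rho_n\to\rho$ weakly.

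\begin{definition}[Covering number]\label{def:M}
$M_\mu$ is the smallest size of a Borel partition of $\spt\mu$ such that $c\le\eps$ on $A\times A$ for every cell $A$.
\end{definition}

This number is finite by compactness. For the squared distance on a bounded subset of $\R^{d_0}$ it is $O(\eps^{-d_0/2})$ as $\eps\to0$, uniformly in $\mu$.

\begin{lemma}\label{lem:basic}
For every probability measure $\rho$ on $\spt\mu$,
\[
\iint k_\rho^2\dd\rho\dd\rho\le\int u_\rho^2\dd\rho\le eM_\mu,\qquad u_\rho\ge(eM_\mu)^{-1/2}.
\]
\end{lemma}
\begin{proof}
For $x$ in a cell $A$, \eqref{eq:sink} gives $u_\rho(x)\int_Au_\rho\dd\rho\le e$, hence $\int_Au_\rho^2\dd\rho\le e$. The first inequality follows from $k_\rho(x,y)\le\frac12(u_\rho(x)^2+u_\rho(y)^2)$ and \eqref{eq:sink}. The last follows from $1/u_\rho(x)\le\int u_\rho\dd\rho\le\sqrt{eM_\mu}$.
\end{proof}

\subsection{Standard inequalities}
\emph{Bernstein's inequality} \cite{Pin}. Let $\xi_1,\dots,\xi_N$ be i.i.d.\ in a separable Hilbert space, with $\|\xi_1\|\le R$ and $\E\|\xi_1\|^2\le V$. For $q\ge1$, with probability at least $1-2e^{-q}$,
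\begin{equation}\label{eq:bern}
\Big\|\frac1N\sum_i\xi_i-\E\xi_1\Big\|\le C\Big(\sqrt{Vq/N}+Rq/N\Big).
\end{equation}
By integration, the $L^{2q}(\Prob)$ norm of the left side obeys a bound of the same form.

\emph{Mirsky's inequality} \cite{Mir}. The decreasingly ordered singular values of two Hilbert--Schmidt operators satisfy $\sum_j(\sigma_j(S)-\sigma_j(S'))^2\le\|S-S'\|_{\HS}^2$. Finite sequences are padded with zeros.

\emph{Assouad's lemma} \cite[Theorem 2.12]{Tsy}. Suppose that laws indexed by $\omega\in\{\pm1\}^m$ have relative entropy at most $1/2$ whenever the indices differ in one sign. Then for every estimator of $\omega$ there is an index under which the expected number of wrong signs is at least $m/4$.

Finally, for vectors $a\ne0$ and $b$ in a normed space, the triangle inequality gives
\begin{equation}\label{eq:norm}
\big\|a/\|a\|-b\big\|\le2\|a-b\|+\big|1-\|b\|\big|.
\end{equation}

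\section{Convergence of entropic transfer operators}
\subsection{Problem statement and definitions}\label{sec:def}
A plan $\pi\in\Pi(\mu,\nu)$ defines an operator $T:L^2(\mu)\to L^2(\nu)$ of norm one by $\int(Tf)g\dd\nu=\int f(x)g(y)\dd\pi$. Its regularization $T^\eps=G_\nu TG_\mu$ has the kernel
\[
t^\eps(x,y)=\int k_\mu(x,x')k_\nu(y,y')\dd\pi(x',y').
\]
Let $(x_i,y_i)_{i\ge1}$ be i.i.d.\ with law $\pi$, and let $\mu_n,\nu_n$ be the empirical marginals of the first $n$ pairs. Only $N$ pairs are observed, and the later ones appear only in proofs. Put
\[
t_N^\eps(x,y)=\frac1N\sum_{i=1}^Nk_{\mu_N}(x,x_i)k_{\nu_N}(y,y_i),\qquad
t_N^{C,\eps}(x,y)=\frac1N\sum_{i=1}^Nk_\mu(x,x_i)k_\nu(y,y_i).
\]
The function $t_N^\eps$ can be evaluated from the data at any point of $\X\times\X$. With $W_2$-optimal plans $\gamma^\mu\in\Pi(\mu,\mu_N)$ and $\gamma^\nu\in\Pi(\nu,\nu_N)$, the empirical operators are the following.
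\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
operator&spaces&kernel\\\hline
$T_N^\eps$&$L^2(\mu_N)\to L^2(\nu_N)$&$t_N^\eps$\\
$T_N^{A,\eps}$&$L^2(\mu)\to L^2(\nu)$&$\iint t_N^\eps(x',y')\dd\gamma^\mu(x'|x)\dd\gamma^\nu(y'|y)$\\
$T_N^{B,\eps}$&$L^2(\mu)\to L^2(\nu)$&$t_N^\eps$
\end{tabular}
\end{center}
The Hilbert--Schmidt norm of an integral operator equals the $L^2$ norm of its kernel.

\subsection{Preliminary results on matrix scaling}\label{sec:prelim}
Let $z_1,\dots,z_n\in\spt\mu$, with repetitions allowed, and write $K_{ij}=K(z_i,z_j)$ and $M=M_\mu$. For every $m\in(0,\infty)^n$ there is a positive vector $v=v(m)$ such that
\[
P_{ij}=v_iK_{ij}v_j
\]
has row sums $m$. Indeed, take $v_i=m_iu_\rho(z_i)/\sqrt{|m|_1}$ with $\rho=\sum_im_i\delta_{z_i}/|m|_1$. We call $P$ the \emph{scaling with row sums $m$}. Put $J=\diag(m)$ and $Q=J+P$. Then
\begin{equation}\label{eq:Q}
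\phi^\top Q\phi=\frac12\sum_{i,j}P_{ij}(\phi_i+\phi_j)^2\ge2\sum_iv_i^2\phi_i^2,\qquad Q\one=2m.
\end{equation}
The map $\log v\mapsto m$ is the gradient of $a\mapsto\frac12\sum K_{ij}e^{a_i+a_j}$, whose Hessian is the positive definite matrix $Q$. Hence $v(m)$ is unique, and $m\mapsto\log v(m)$ is smooth with Jacobian $Q^{-1}$.

\begin{lemma}[Trace bound]\label{lem:trace}
For every $m$, the eigenvalues $\lambda_j\in(-1,1]$ of $G=J^{-1/2}PJ^{-1/2}$ satisfy
\[
\sum_j\frac{\lambda_j^2}{1+\lambda_j}\le4eM.
\]
In particular, $Q^{-1}\preceq13MJ^{-1}$.
\end{lemma}
\begin{proof}
Group the indices by the cells of Definition \ref{def:M}, and let $V_i$ be the sum of the $v_j$ over the cell of $i$. Keeping in \eqref{eq:Q} only pairs from a common cell gives
\begin{equation}\label{eq:cell}
\phi^\top Q\phi\ge\frac1{2e}\sum_A\sum_{i,j\in A}v_iv_j(\phi_i+\phi_j)^2\ge\frac1e\sum_iv_iV_i\phi_i^2.
\end{equation}
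We orient each pair towards the larger value of $V$. That is, $U_{ij}$ equals $P_{ij}$, $P_{ij}/2$ or $0$ according as $V_i<V_j$, $V_i=V_j$ or $V_i>V_j$. Then $P=U+U^\top$, so $G=W+W^\top$ with $W=J^{-1/2}UJ^{-1/2}$. Since $K\le1$ we have $U_{ij}^2\le P_{ij}v_iv_j$, and \eqref{eq:cell} yields
\[
\tr\big(W(I+G)^{-1}W^\top\big)=\sum_i\frac{(UQ^{-1}U^\top)_{ii}}{m_i}
\le e\sum_{i,j}\frac{U_{ij}^2}{m_iv_jV_j}
\le e\sum_{i,j}\frac{P_{ij}v_i}{m_iV_i}=e\sum_i\frac{v_i}{V_i}\le eM.
\]
Let $S=\tr(G(I+G)^{-1}G)$ be the sum in the statement. As $(I+G)^{-1}G$ is symmetric, the Cauchy--Schwarz inequality gives
\[
S=2\tr\big(W(I+G)^{-1}G\big)\le2\sqrt{eM}\sqrt S.
\]
The last claim follows from $\frac1{1+\lambda}=1-\lambda+\frac{\lambda^2}{1+\lambda}$ and $2+4eM\le13M$.
\end{proof}

The next estimate does not involve $M$ or $n$.

\begin{lemma}[Uniform bound]\label{lem:sup}
If $m\in[\frac12,1]^n$, then $|\phi|_\infty^2\le81\,\phi^\top Q\phi$ for all $\phi$. Consequently $g^\top Q^{-1}g\le|Q^{-1}g|_\infty\le81$ whenever $|g|_1\le1$.
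\end{lemma}
\begin{proof}
Write $P=U+U^\top$ as before, but now orient pairs towards the larger value of $v$. Then $U_{ij}\le v_j^2$. Let $a_i=\sum_jU_{ij}$, assume $\phi^\top Q\phi=1$, and put $\psi_i=|\phi_i|$. By \eqref{eq:Q},
\[
\sum_{i,j}U_{ij}(\psi_i-\psi_j)^2\le1,\qquad\sum_jv_j^2\psi_j^2\le\tfrac12.
\]
Thus, for each $i$,
\[
a_i\psi_i^2\le2\sum_jU_{ij}(\psi_i-\psi_j)^2+2\sum_jU_{ij}\psi_j^2\le3.
\]
Let $\chi=(\psi-6)_+$. We have $a_i\le1/12$ wherever $\chi_i>0$, so
\[
\tfrac12|\chi|^2\le\sum_im_i\chi_i^2=\sum_{i,j}U_{ij}(\chi_i^2+\chi_j^2)
\le3\sum_ia_i\chi_i^2+2\sum_{i,j}U_{ij}(\chi_i-\chi_j)^2\le\tfrac14|\chi|^2+2.
\]
Hence $|\chi|\le3$ and $|\phi|_\infty\le9$. For $\phi=Q^{-1}g$ the first claim gives $|\phi|_\infty^2\le81\,g^\top\phi\le81|\phi|_\infty$, which proves the second.
\end{proof}

\begin{lemma}[Deleting one point]\label{lem:loo}
Let $v,P,Q$ belong to $n+1$ points with row sums $\one$, and put $r_i=(PQ^{-1}P)_{ii}$. Then $0\le r_i\le81$ and $\sum_ir_i\le4eM$. Delete the point $i$, and write the scaling vector of the remaining points, again with row sums $\one$, as $(v_je^{\eta_j})_{j\ne i}$. Then
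\[
|\eta|_\infty^2\le Cr_i,\qquad2\sum_{j\ne i}\eta_j\le1+Cr_i.
\]
\end{lemma}
\begin{proof}
The bounds on the $r_i$ follow from Lemmas \ref{lem:sup} and \ref{lem:trace}. Let $g=(P_{ij})_{j\ne i}$. Then $|g|_1\le1$, and $g_j^2\le P_{ii}P_{jj}\le(1-g_j)^2$ shows that $g_j\le\frac12$.

For $s\in[0,1]$, let $ve^{\eta(s)}$, $P_s$, $Q_s$ describe the scaling of the remaining points with row sums $m(s)=\one-(1-s)g\in[\frac12,1]^n$. We have $\eta(0)=0$, $\eta(1)=\eta$ and $\eta'(s)=Q_s^{-1}g$. Lemma \ref{lem:sup} gives $|\eta'(s)|_\infty\le81$. Therefore $P_s\ge e^{-162}P_0$ entrywise, and $Q_s\succeq e^{-162}Q_0$ by \eqref{eq:Q}.

Let $\phi=Q_0^{-1}g$, extended by $\phi_i=0$. Then
\[
(g^\top\phi)^2=(P\phi)_i^2\le r_i\,\phi^\top Q\phi
=r_i\Big(\phi^\top Q_0\phi+\sum_{j\neq i}g_j\phi_j^2\Big)\le82\,r_i\,g^\top\phi,
\]
by Cauchy--Schwarz and Lemma \ref{lem:sup}. It follows that $g^\top\eta'(s)=g^\top Q_s^{-1}g\le Cr_i$ for all $s$. Lemma \ref{lem:sup} now gives $|\eta'(s)|_\infty^2\le Cr_i$. Moreover, $Q_s\one=2m(s)$ implies $2m(s)^\top\eta'(s)=|g|_1$, so that
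\[
2\,\one^\top\eta'(s)=|g|_1+2(1-s)\,g^\top\eta'(s)\le1+Cr_i.
\]
Integrate both estimates over $s$.
\end{proof}

\subsection{Sample complexity of self-transport}
Define
\[
f_n=\log\frac{u_{\mu_n}}{u_\mu},\qquad b_n(x)=\int k_\mu(x,y)\dd\mu_n(y),\qquad
w_n(x)=\int\Big(\sqrt{k_{\mu_n}(x,y)}-\sqrt{k_\mu(x,y)}\Big)^2\dd\mu_n(y),
\]
and the relative entropy
\begin{equation}\label{eq:En}
\En_n=\iint\Big(k_{\mu_n}\log\frac{k_{\mu_n}}{k_\mu}-k_{\mu_n}+k_\mu\Big)\dd\mu_n\dd\mu_n
=\int(2f_n+b_n)\dd\mu_n-1.
\end{equation}
Since $s\log s-s+1\ge(\sqrt s-1)^2$, we have $\int w_n\dd\mu_n\le\En_n$. By Section \ref{sec:eot}, the variables $\En_n$ are uniformly bounded for fixed $\eps$ and tend to zero almost surely.

Let $\mathcal F_n=\sigma(\mu_n,\mu_{n+1},\dots)$. By exchangeability, given $\mathcal F_{n+1}$, the measure $\mu_n$ arises by deleting one of the points $z_1,\dots,z_{n+1}$ of $\mu_{n+1}$ uniformly at random. Let $\En_n^{(i)}$ be the value of $\En_n$ if $z_i$ is deleted. A bar denotes the average over these $n+1$ points.

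\begin{lemma}\label{lem:step}
Write $f=f_{n+1}$ and $b=b_{n+1}$. Then
\[
\En_n^{(i)}\le\En_{n+1}+\frac{Z_i}n+\frac{k_\mu(z_i,z_i)+CM_\mu}{n^2},
\]
where the numbers
\[
Z_i=-2\big(f(z_i)-\bar f\big)-2\big(1+\tfrac1n\big)\big(b(z_i)-\bar b\big)+C(r_i-\bar r)
\]
have average zero.
\end{lemma}
\begin{proof}
The scaling vector of $n$ points with row sums $\one$ is $u_{\mu_n}/\sqrt n$. With $\eta$ from Lemma \ref{lem:loo} we thus have $f_n(z_j)=f(z_j)+\eta_j-\frac12\log(1+\frac1n)$ for $j\ne i$, and hence
\[
2\int f_n\dd\mu_n\le2\bar f-\frac2n\big(f(z_i)-\bar f\big)+\frac{Cr_i}n+\frac1n-\log\Big(1+\frac1n\Big).
\]
The last two terms add up to at most $1/(2n^2)$, and $\bar r\le4eM_\mu/n$. Removing a row and a column from the matrix $(k_\mu(z_j,z_l))_{j,l}$ gives
\[
\int b_n\dd\mu_n=\bar b-\frac{2(n+1)}{n^2}\big(b(z_i)-\bar b\big)+\frac{k_\mu(z_i,z_i)-\bar b}{n^2}.
\]
Insert both formulas into \eqref{eq:En}.
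\end{proof}

\begin{theorem}\label{thm:self}
For every $\mu$, $\eps>0$ and $N\ge1$,
\[
\E\,\En_N\le\frac{CM_\mu}N,\qquad\E\int w_N\dd\mu\le\frac{CM_\mu}N.
\]
\end{theorem}
\begin{proof}
Lemma \ref{lem:basic} gives $\int k_\mu(x,x)\dd\mu\le eM_\mu$, so Lemma \ref{lem:step} implies $\E\,\En_n\le\E\,\En_{n+1}+CM_\mu/n^2$. Sum over $n\ge N$ and use $\E\,\En_n\to0$ to obtain the first bound.

The second expectation equals $\E\,w_N(x_{N+1})$. Apply Lemma \ref{lem:loo} to $x_1,\dots,x_{N+1}$ with $i=N+1$, and let $g=(P_{ij})_{j\le N}$. The vector $\hat g=(k_{\mu_N}(x_i,x_j)/N)_{j\le N}$ is the probability vector proportional to $ge^\eta$. Since $|\eta|_\infty^2\le Cr_i\le C$ and $|g|_1=1-P_{ii}$, inequality \eqref{eq:norm} gives $|\sqrt{\hat g}-\sqrt g|\le C\sqrt{r_i}+P_{ii}$.

For $g^0=(k_\mu(x_i,x_j)/(N+1))_{j\le N}$ we have $|\sqrt g-\sqrt{g^0}|^2\le w_{N+1}(x_i)$. Therefore
\[
\sqrt{w_N(x_i)}=\Big|\sqrt{\hat g}-\sqrt{(1+1/N)g^0}\Big|
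\le C\sqrt{r_i}+P_{ii}+\frac1{2N}+\sqrt{2w_{N+1}(x_i)}.
\]
By exchangeability, $\E r_i\le4eM_\mu/N$ and $\E\,w_{N+1}(x_i)\le\E\,\En_{N+1}$. Likewise $\E P_{ii}^2\le\E P_{ii}\le eM_\mu/N$, because $\tr P=\int u_{\mu_{N+1}}^2\dd\mu_{N+1}$. Squaring and taking expectations finishes the proof.
\end{proof}

If the kernels are bounded, the same recursion gives exponential tails.

\begin{proposition}\label{prop:tail}
Let $\kappa\ge M_\mu$ satisfy $u_\mu^2\le\kappa$ on $\spt\mu$. Let $\Omega_N$ be the event that $u_{\mu_n}^2\le\kappa$ on $\spt\mu$ for all $n\ge N$. Then, for every $N$,
\begin{equation}\label{eq:coerc}
\int f_N^2\dd\mu_N\le26\kappa\,\En_N\quad\text{on }\Omega_N,
\end{equation}
and $\E\big[1_{\Omega_N}\exp(N\En_N/(C\kappa))\big]\le e^2$.
\end{proposition}
\begin{proof}
On $\Omega_N$, Lemma \ref{lem:basic} gives $|f_N|\le\frac12\log(e\kappa^2)\le\kappa$ on $\spt\mu$. Consider scalings of the points $x_1,\dots,x_N$, and put $v_i^0=u_\mu(x_i)/\sqrt N$. The function
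\[
F(m)=\sum_im_i\Big(2\log\frac{v_i(m)}{v_i^0}-1\Big)+\sum_{i,j}v_i^0K_{ij}v_j^0
\]
is the relative entropy, in the sense of \eqref{eq:En}, of the scaling with row sums $m$ with respect to $(v_i^0K_{ij}v_j^0)$. So $F\ge0$ and $F(\one)=N\En_N$. From $2Q^{-1}m=\one$ we get $\nabla F=2\log(v/v^0)$. By Lemma \ref{lem:trace}, $\nabla^2F=2Q^{-1}\preceq52\kappa I$ where $m\ge\frac12$. Let $\phi=(f_N(x_i))_i=\frac12\nabla F(\one)$. Taylor's formula yields
\[
0\le F\Big(\one-\frac\phi{26\kappa}\Big)\le N\En_N-\frac{|\phi|^2}{26\kappa},
\]
which is \eqref{eq:coerc}.

Now work on $\Omega_{n+1}\in\mathcal F_{n+1}$, with the notation of Lemma \ref{lem:step}. On $\spt\mu$ we have $k_\mu\le\kappa$, hence $b\le\kappa$ and $(b-1)^2\le4\kappa(\sqrt b-1)^2\le4\kappa w_{n+1}$. Also $\overline{r^2}\le81\bar r\le C\kappa/n$. Together with \eqref{eq:coerc} this gives an absolute constant $C_1\ge1$ such that
\[
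|Z_i|\le C_1\kappa,\qquad\overline{Z^2}\le C_1\kappa\Big(\En_{n+1}+\frac1n\Big),\qquad
\En_n^{(i)}\le\En_{n+1}+\frac{Z_i}n+\frac{C_1\kappa}{n^2}.
\]
Since $e^y\le1+y+y^2$ for $|y|\le1$, we obtain for $0<s\le n/(C_1\kappa)$ that
\[
\E\big[e^{s\En_n}\mid\mathcal F_{n+1}\big]\le
\exp\Big(\Big(s+\frac{C_1\kappa s^2}{n^2}\Big)\En_{n+1}+\frac{2C_1\kappa s}{n^2}\Big)\quad\text{on }\Omega_{n+1}.
\]
Set $s_N=N/(4C_1\kappa)$ and $s_{n+1}=s_n+C_1\kappa s_n^2/n^2$. Then $1/s_{n+1}\ge1/s_n-C_1\kappa/n^2$. As $\sum_{n\ge N}n^{-2}\le2/N$, all $s_n$ are at most $N/(2C_1\kappa)$, and they are admissible values of $s$. Using $\Omega_n\subset\Omega_{n+1}$ and iterating, we find
\[
\E\big[1_{\Omega_N}e^{s_N\En_N}\big]\le e^2\,\E\,e^{s_n\En_n}\qquad\text{for all }n\ge N.
\]
The last expectation tends to one by bounded convergence.
\end{proof}

\subsection{Quantitative convergence for arbitrary systems}\label{sec:free}

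\begin{theorem}\label{thm:free}
Under Assumption \ref{ass:cost} alone, for every $\pi$, $\eps>0$ and $N\ge1$,
\[
\E\min\big\{1,\|t_N^\eps-t^\eps\|_{L^1(\mu\otimes\nu)}\big\}\le C\sqrt{\frac{M_\mu M_\nu}N}.
\]
\end{theorem}
\begin{proof}
We first compare $t_N^\eps$ with $t_N^{C,\eps}$. Let $\alpha_i=\|\sqrt{k_{\mu_N}(\cdot,x_i)}-\sqrt{k_\mu(\cdot,x_i)}\|_{L^2(\mu)}$, and define $\alpha_i'$ in the same way for $\nu$. Then $|\alpha|^2=N\int w_N\dd\mu$, so Theorem \ref{thm:self} gives $\E|\alpha|^2\le CM_\mu$ and $\E|\alpha'|^2\le CM_\nu$. The functions $\sqrt{k_\mu(\cdot,x_i)}$ and $\sqrt{k_\nu(\cdot,y_i)}$ have norm one. The reverse triangle inequality in $\R^N$, applied at each $(x,y)$, therefore gives
\begin{equation}\label{eq:H}
H^2:=\Big\|\sqrt{t_N^\eps}-\sqrt{t_N^{C,\eps}}\Big\|_{L^2(\mu\otimes\nu)}^2
\le\frac1N\sum_i(\alpha_i+\alpha_i'+\alpha_i\alpha_i')^2.
\end{equation}
Hence $\sqrt NH\le|\alpha|+|\alpha'|+|\alpha||\alpha'|$, and $\E H\le C\sqrt{M_\mu M_\nu/N}$ by Cauchy--Schwarz. Since $t_N^{C,\eps}$ has integral one,
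\[
\min\big\{1,\|t_N^\eps-t_N^{C,\eps}\|_{L^1}\big\}\le\min\{1,H(2+H)\}\le3H.
\]

Next, $t_N^{C,\eps}(x,y)$ is an average of i.i.d.\ terms with mean $t^\eps(x,y)$. We bound their variance by the second moment and use $k_\rho(x,x')\le u_\rho(x)u_\rho(x')$. This gives
\begin{align*}
\sqrt N\,\E\|t_N^{C,\eps}-t^\eps\|_{L^1}
&\le\iint\Big(u_\mu(x)u_\nu(y)\int k_\mu(x,x')k_\nu(y,y')u_\mu(x')u_\nu(y')\dd\pi\Big)^{1/2}\dd\mu\dd\nu\\
&\le\Big(\int u_\mu\dd\mu\int u_\nu\dd\nu\Big)^{1/2}\Big(\int u_\mu(x')u_\nu(y')\dd\pi\Big)^{1/2}
\le e\sqrt{M_\mu M_\nu},
\end{align*}
by Cauchy--Schwarz, \eqref{eq:sink} and Lemma \ref{lem:basic}.
\end{proof}

\subsection{Quantitative convergence in Hilbert--Schmidt norm}
The Hilbert--Schmidt norm is sensitive to regions of very small mass. We therefore adopt the lower mass bound of \cite{BSSS}.

\begin{assumption}\label{ass:mass}
There are $C_\mu,D_\mu>0$ with $\mu(B(x,\delta))\ge C_\mu\delta^{D_\mu}$ for $x\in\spt\mu$ and $0<\delta\le1$. Moreover $\eps\le1/e$, and we are in one of the following cases, which defines the blur scale $h\in[\eps,1]$.
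\begin{enumerate}
\item[(a)] $c$ is Lipschitz in each argument, and $h=\eps$.
\item[(b)] $c=d^p$ with $p\ge1$, and $h=\eps^{1/p}\log(1/\eps)^{1/p-1}$.
\item[(c)] $c=d^p$ with $p\ge1$, also $\mu(B(x,\delta))\le C_\mu'\delta^{D_\mu}$ for $x\in\spt\mu$ and $\delta>0$, and $h=\eps^{1/p}$.
\end{enumerate}
When the assumption is made for both $\mu$ and $\nu$, the same case is meant for both.
\end{assumption}

Case (a) contains the setting of \eqref{eq:old}. From now on $C$ and the constants in $\lesssim$ and $\asymp$ may depend on the constants in this assumption, the Lipschitz constant of $c$ and the diameter of $\X$. They never depend on $\eps$, $N$, the confidence level or the coupling $\pi$.

Write $D=D_\mu$. Take a maximal $h/2$-separated subset of $\spt\mu$ and the associated Voronoi partition of $\spt\mu$. Its cells $A$ have diameter at most $h$ and contain a relative ball of radius $h/4$. Thus $\mu(A)\gtrsim h^D$, there are $\lesssim h^{-D}$ cells, and $K\gtrsim1$ on $A\times A$. The same construction at a constant multiple of $h$ shows that $M_\mu\lesssim h^{-D}$. We call a probability measure $\rho$ on $\spt\mu$ \emph{balanced} if $\frac12\mu(A)\le\rho(A)\le2\mu(A)$ for all Voronoi cells.

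\begin{lemma}[Kernel bounds]\label{lem:geo}
Let $\mu$ satisfy Assumption \ref{ass:mass}, and let $\rho,\rho'$ be balanced. On $\spt\mu$ we have
\begin{equation}\label{eq:geo}
u_\rho^2\lesssim h^{-D},\qquad\int k_\rho(x,\cdot)\dd\rho'(x)\lesssim1.
\end{equation}
In cases (a) and (b) there is a constant $\zeta$ such that $\eps^\zeta\le u_\rho\le\eps^{-\zeta}$ on $\spt\mu$ and
\begin{equation}\label{eq:harnack}
k_\rho(x,y)\lesssim k_\rho(x',y)+\eps^{4\zeta+D}\qquad\text{for $x,x'$ in a common cell and }y\in\spt\mu.
\end{equation}
In case (c), $u_\rho^2\asymp h^{-D}$ and $\int k_\mu(\cdot,y)\,d(\cdot,y)\dd\mu(y)\lesssim h$ on $\spt\mu$.
\end{lemma}
\begin{proof}
Write $u=u_\rho$. In all cases \eqref{eq:sink} gives
\begin{equation}\label{eq:uV}
u(x)\int_Au\dd\rho\lesssim1\qquad\text{for }x\in A.
\end{equation}

\emph{Cases (a) and (b).} Lemma \ref{lem:basic} gives $u\gtrsim h^{D/2}$, and then \eqref{eq:uV} gives $u\lesssim h^{-3D/2}$. Since $\eps\le\min\{h,1/e\}$, a suitable $\zeta$ exists. Put $\vartheta=6\zeta+D$. We claim that for $x,x'$ in a common cell,
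\begin{equation}\label{eq:K}
K(x,y)\le CK(x',y)+\eps^\vartheta.
\end{equation}
This is immediate in case (a). In case (b), either $K(x,y)\le\eps^\vartheta$ or $d(x,y)^p\le\vartheta\eps\log(1/\eps)$. In the latter situation
\[
d(x',y)^p-d(x,y)^p\le ph\big(d(x,y)+h\big)^{p-1}\lesssim h\big(\eps\log(1/\eps)\big)^{1-1/p}=\eps,
\]
which proves \eqref{eq:K}. Integrating \eqref{eq:K} against $u(y)\dd\rho(y)$ gives $1/u(x)\le C/u(x')+\eps^{\vartheta-\zeta}\lesssim1/u(x')$. So $u$ is constant on each cell up to a bounded factor. Now \eqref{eq:uV} yields $u^2\lesssim h^{-D}$, and \eqref{eq:K} yields \eqref{eq:harnack}. For the second part of \eqref{eq:geo}, average \eqref{eq:harnack} over $x'\in A$ with respect to $\rho$, integrate over $x\in A$ with respect to $\rho'$, and sum over the cells using $\rho'(A)\le4\rho(A)$.

\emph{Case (c).} By comparing masses, $\lesssim(j+2)^D$ cells lie within distance $(j+1)h$ of a given $x\in\spt\mu$. Hence
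\begin{equation}\label{eq:sum}
\sum_A\sup_{y\in A}K(x,y)\Big(1+\frac{d(x,y)}h\Big)\lesssim\sum_{j\ge0}(j+2)^{D+1}e^{-j^p}\lesssim1.
\end{equation}
Integrating \eqref{eq:uV} over $A$ gives $\int_Au\dd\rho\lesssim\rho(A)^{1/2}\lesssim h^{D/2}$. By \eqref{eq:sink} and \eqref{eq:sum} we get $u\gtrsim h^{-D/2}$, and then \eqref{eq:uV} gives $u\lesssim h^{-D/2}$. The two integral bounds follow from \eqref{eq:sum}.
\end{proof}

Let $\mathcal B_\mu$ be the event that $\mu_n$ is balanced for all $n\ge N$. For each cell, $(\mu_n(A))_n$ is a reverse martingale. By Doob's inequality, applied to its exponentials, the Chernoff bound $2e^{-N\mu(A)/8}$ for leaving $[\frac12\mu(A),2\mu(A)]$ holds simultaneously for all $n\ge N$. Thus
\begin{equation}\label{eq:bal}
1-\Prob(\mathcal B_\mu)\le Ch^{-D}\exp(-Nh^D/C).
\end{equation}

\begin{lemma}\label{lem:rows}
Let $\mu$ satisfy Assumption \ref{ass:mass}, and let $1\le q\le N$. On $\mathcal B_\mu$, outside an event of probability $Ce^{-q}$,
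\[
\int w_N\dd\mu_N+\int w_N\dd\mu\lesssim\frac q{Nh^D}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:geo}, Proposition \ref{prop:tail} applies with $\kappa=Ch^{-D}$, and $\mathcal B_\mu\subset\Omega_N$. We also apply \eqref{eq:bern} to the vectors $k_\mu(\cdot,x_i)\in L^2(\mu)$, whose squared norms are at most $\kappa$. Outside an event of probability $Ce^{-q}$ we obtain, on $\mathcal B_\mu$,
\[
\En_N+\|b_N-1\|_{L^2(\mu)}^2\lesssim\kappa q/N.
\]
This settles the first integral. For the second, write $f=f_N$ and
\[
\tilde w(x)=\inf_{s>0}\int k_\mu(x,y)\big(se^{f(y)/2}-1\big)^2\dd\mu_N(y).
\]
Inequality \eqref{eq:norm} in $L^2(\mu_N)$ gives $\sqrt{w_N}\le2\sqrt{\tilde w}+|b_N-1|$. It remains to show $\int\tilde w\dd\mu\lesssim\En_N$.

In cases (a) and (b), let $x'$ be a sample point in the cell of $x$ and take $s=e^{f(x')/2}$. Since $e^{f\oplus f}\le\eps^{-4\zeta}$, we have $(e^{(f\oplus f)/2}-1)^2\le\eps^{-4\zeta}(f\oplus f)^2$. So \eqref{eq:harnack} gives
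\[
\tilde w(x)\lesssim w_N(x')+\eps^D\Big(f(x')^2+\int f^2\dd\mu_N\Big).
\]
Average over the sample points $x'$ in the cell, integrate in $x$, and use $\mu(A)\le2\mu_N(A)$. With \eqref{eq:coerc} we get $\int\tilde w\dd\mu\lesssim(1+\eps^D\kappa)\En_N\lesssim\En_N$.

In case (c), $|f|\lesssim1$ on $\spt\mu$, so the choice $s=1$ gives $\int\tilde w\dd\mu\lesssim\int f^2\dd\mu_N$. On the other hand,
\[
\En_N\ge\int w_N\dd\mu_N\gtrsim h^{-D}\sum_A\iint_{A\times A}(f\oplus f)^2\dd\mu_N\dd\mu_N
\ge2h^{-D}\sum_A\mu_N(A)\int_Af^2\dd\mu_N\gtrsim\int f^2\dd\mu_N.\qedhere
\]
\end{proof}

We can now state the improvement of \eqref{eq:old}. Put $D_*=\min\{D_\mu,D_\nu\}$ and $\Lambda=h^{-D_\mu-D_\nu}$.

\begin{theorem}\label{thm:HS}
Let $\mu$ and $\nu$ satisfy Assumption \ref{ass:mass}. There is a constant $\Delta_0>0$ with the following property. If $\tau\in(0,1)$ and
\[
\Delta:=\sqrt{\frac{\log(2/\tau)}{N\,h^{D_\mu+D_\nu}}}\le\Delta_0,
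\]
then for every $\pi\in\Pi(\mu,\nu)$, with probability at least $1-\tau$,
\begin{align}
\|T_N^{B,\eps}-T^\eps\|_{\HS}&\lesssim\Delta,\label{eq:B}\\
\|t_N^\eps-t^\eps\|_{L^2(\mu_N\otimes\nu_N)}&\lesssim\Delta,\label{eq:in}\\
\|T_N^{A,\eps}-T^\eps\|_{\HS}&\lesssim\Delta+\frac{W_2(\mu_N,\mu)+W_2(\nu_N,\nu)}{\eps\,h^{D_*/2}}.\label{eq:A}
\end{align}
\end{theorem}
\begin{proof}
We discard finitely many events of probability $\lesssim e^{-q}$, where $q=\log(C'/\tau)$ and $C'$ is a sufficiently large constant. Then $\Lambda q/N\asymp\Delta^2$. We have
\[
Nh^{D_\mu}\gtrsim\Delta_0^{-2}qh^{-D_\nu}\ge\Delta_0^{-2}q\big(1+D_\nu\log(1/h)\big),
\]
and likewise with $\mu$ and $\nu$ exchanged. For small $\Delta_0$ this gives $q\le N$, and \eqref{eq:bal} is at most $Ce^{-q}$ for both marginals. So we may assume $\mathcal B_\mu\cap\mathcal B_\nu$ and the conclusion of Lemma \ref{lem:rows} for both marginals.

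Let $(\rho,\rho')$ be $(\mu,\nu)$ or $(\mu_N,\nu_N)$. By \eqref{eq:geo}, for $x\in\spt\mu$ and $y\in\spt\nu$,
\begin{equation}\label{eq:t}
t^\eps(x,y)\lesssim h^{-D_*},\qquad\int t^\eps(\cdot,y)\dd\rho\lesssim1,\qquad\int t^\eps(x,\cdot)\dd\rho'\lesssim1.
\end{equation}

\emph{Step 1: from $t_N^\eps$ to $t_N^{C,\eps}$.} The difference of these kernels is
\[
\frac1N\sum_i(k_{\mu_N}-k_\mu)(x,x_i)\,k_{\nu_N}(y,y_i)+\frac1N\sum_ik_\mu(x,x_i)\,(k_{\nu_N}-k_\nu)(y,y_i).
\]
By \eqref{eq:geo} and Cauchy--Schwarz,
\[
\|k_{\nu_N}(\cdot,y_i)\|_{L^2(\rho')}^2\lesssim h^{-D_\nu},\qquad
\frac1N\sum_i|k_{\mu_N}-k_\mu|(x,x_i)\le\sqrt{w_N(x)}\big(1+\sqrt{b_N(x)}\big)\lesssim\sqrt{w_N(x)}.
\]
Hence the first sum has squared $L^2(\rho\otimes\rho')$ norm $\lesssim h^{-D_\nu}\int w_N\dd\rho\lesssim\Delta^2$. The second is treated in the same way, using $\|k_\mu(\cdot,x_i)\|^2_{L^2(\rho)}\lesssim h^{-D_\mu}$.

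\emph{Step 2: proof of \eqref{eq:B}.} The summands of $t_N^{C,\eps}$ are i.i.d.\ in $L^2(\mu\otimes\nu)$, with mean $t^\eps$ and squared norm $\lesssim\Lambda$. So \eqref{eq:bern} and Step 1 give \eqref{eq:B}.

\emph{Step 3: proof of \eqref{eq:in}.} Put
\[
t_{ij}=t^\eps(x_i,y_j),\qquad Y_{ij}=\frac{(t_N^{C,\eps}(x_i,y_j)-t_{ij})^2}{1+t_{ij}},
\]
and let $\langle\cdot\rangle$ denote the average over $1\le i,j\le N$. The following moments are computed on the whole probability space. Condition on the sample pairs with indices $i$ and $j$. The other summands of $t_N^{C,\eps}(x_i,y_j)$ are then i.i.d., lie in $[0,C\Lambda]$, and have mean $t_{ij}$ and second moment at most $C\Lambda t_{ij}$. The at most two remaining summands contribute $O(\Lambda/N)$ to the deviation. By the moment form of \eqref{eq:bern}, the conditional $L^{2q}$ norm of the deviation is $\lesssim\sqrt{t_{ij}}\,\Delta+\Delta^2$. Thus the conditional expectation of $Y_{ij}^q$ is at most $(C\Delta^2)^q$.

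Since $\E t_{ij}=1$ for $i\ne j$, we have $\E\langle1+t_{ij}\rangle\le2+C\Lambda/N\lesssim1$. By Markov's inequality, $\langle(1+t_{ij})Y_{ij}^q\rangle^{1/q}\lesssim\Delta^2$ outside an event of probability $Ce^{-q}$. H\"older's inequality and \eqref{eq:t} now give
\[
\|t_N^{C,\eps}-t^\eps\|_{L^2(\mu_N\otimes\nu_N)}^2=\langle(1+t_{ij})Y_{ij}\rangle
\le\langle1+t_{ij}\rangle^{1-1/q}\langle(1+t_{ij})Y_{ij}^q\rangle^{1/q}\lesssim\Delta^2.
\]
Together with Step 1 this proves \eqref{eq:in}.

\emph{Step 4: proof of \eqref{eq:A}.} By Jensen's inequality and the triangle inequality, the left side of \eqref{eq:A} is at most the left side of \eqref{eq:in} plus
\[
\Big(\iint|t^\eps(x',y')-t^\eps(x,y)|^2\dd\gamma^\mu(x,x')\dd\gamma^\nu(y,y')\Big)^{1/2}.
\]
By \eqref{eq:sink}, $\log k_\mu$ and $\log k_\nu$ are $(C/\eps)$-Lipschitz in each argument, and hence so is $\log t^\eps$. With \eqref{eq:t} we obtain
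\[
\int|t^\eps(x',\cdot)-t^\eps(x,\cdot)|^2\dd\nu_N
\lesssim\frac{d(x,x')^2}{\eps^2}\int\big(t^\eps(x',\cdot)^2+t^\eps(x,\cdot)^2\big)\dd\nu_N
\lesssim\frac{d(x,x')^2}{\eps^2h^{D_*}}.
\]
The analogous bound holds for $\int|t^\eps(\cdot,y')-t^\eps(\cdot,y)|^2\dd\mu$. Integrate against $\gamma^\mu$ and $\gamma^\nu$, respectively.
\end{proof}

For a mean square bound, one of the marginals may be arbitrary.

\begin{proposition}\label{prop:one}
If $\mu$ satisfies Assumption \ref{ass:mass}, then for every $\nu$, $\pi\in\Pi(\mu,\nu)$ and $N$,
\[
\E\big[1_{\mathcal B_\mu}\|T_N^{B,\eps}-T^\eps\|_{\HS}^2\big]\lesssim\frac{M_\mu+M_\nu}{Nh^{D_\mu}}.
\]
\end{proposition}
\begin{proof}
On $\mathcal B_\mu$, \eqref{eq:geo} shows that $t_N^\eps$ and $t^\eps$ are at most $\kappa=Ch^{-D_\mu}$ on the supports. It also shows that $\alpha_i\lesssim1$ in \eqref{eq:H}, so $\E[1_{\mathcal B_\mu}H^2]\lesssim(M_\mu+M_\nu)/N$. Comparing both kernels with $\min\{t_N^{C,\eps},\kappa\}$ gives
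\[
\|t_N^\eps-t^\eps\|_{L^2(\mu\otimes\nu)}\le2\sqrt\kappa\,H+\|t_N^{C,\eps}-t^\eps\|_{L^2(\mu\otimes\nu)}.
\]
The last norm has second moment at most $N^{-1}\kappa\iint k_\nu^2\dd\nu\dd\nu\le e\kappa M_\nu/N$.
\end{proof}

\subsection{Convergence to the unregularized operator}
The polynomial dependence on $\eps$ allows the regularization to decay like a power of $N$.

\begin{corollary}\label{cor:holder}
Let $\mu$ and $\nu$ satisfy Assumption \ref{ass:mass} in case (b) or (c). Suppose that $\pi=t\cdot(\mu\otimes\nu)$, where
\[
|t(x,y)-t(x',y')|\le L\big(d(x,x')^\beta+d(y,y')^\beta\big),\qquad0<\beta\le1.
\]
Let $N/\log(2/\tau)$ be sufficiently large, and choose $\eps$ such that $h^{2\beta+D_\mu+D_\nu}=\log(2/\tau)/N$. In case (c), with probability at least $1-\tau$,
\[
\|T_N^{B,\eps}-T\|_{\HS}\lesssim(1+L)\Big(\frac{\log(2/\tau)}N\Big)^{\beta/(2\beta+D_\mu+D_\nu)}.
\]
In case (b) the same holds with an additional factor $(\log N)^\beta$.
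\end{corollary}
\begin{proof}
Let $\delta$ bound $\int k_\mu(x,y)d(x,y)\dd\mu(y)$ on $\spt\mu$, as well as the corresponding integral for $\nu$. Jensen's inequality gives $|t^\eps-t|\le2L\delta^\beta$ on the supports. In case (c), Lemma \ref{lem:geo} allows $\delta\lesssim h$. In case (b) we use $k_\mu\lesssim h^{-D_\mu}K$ and split the integral at $d^p=(D_\mu+1)\eps\log(1/\eps)$, as in \cite[Section 2.4]{BSSS}. This allows $\delta\lesssim(\eps\log(1/\eps))^{1/p}\lesssim h\log N$. Now apply \eqref{eq:B} with $\Delta=h^\beta$.
\end{proof}

For $D_\mu=D_\nu=1$ this is the classical exponent for transition densities, see \cite{Lac}.

\subsection{Spectral convergence}
In \cite{BSSS} the spectrum of $T_N^\eps$ is reached through $T_N^{A,\eps}$, so the estimates inherit the Wasserstein term. That term can be avoided.

\begin{theorem}\label{thm:sv}
In the setting of Theorem \ref{thm:HS}, with probability at least $1-\tau$,
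\[
\Big(\sum_{j\ge1}\big(\sigma_j(T_N^\eps)-\sigma_j(T^\eps)\big)^2\Big)^{1/2}\lesssim\Delta.
\]
\end{theorem}
\begin{proof}
We continue the proof of Theorem \ref{thm:HS}, with the same convention for $q$ and for exceptional events. The non-zero singular values of $T_N^\eps$ are those of the matrix $N^{-1}(t_N^\eps(x_i,y_j))_{i,j}$. By \eqref{eq:in} and Mirsky's inequality, we may replace this matrix by $S=N^{-1}(t^\eps(x_i,y_j))_{i,j}$.

\emph{Step 1: factorization.} Let $(\sigma_a,\phi_a,\psi_a)_a$ be the singular system of $T^\eps$, with $T^\eps\phi_a=\sigma_a\psi_a$ and $\sigma_a>0$. Put
\[
\Phi(x)=(\sqrt{\sigma_a}\phi_a(x))_a,\qquad\Psi(y)=(\sqrt{\sigma_a}\psi_a(y))_a,\qquad\Theta=\|\Phi\|_{\ell^2}^2.
\]
For bounded $g\ge0$, Cauchy--Schwarz and \eqref{eq:geo} give
\[
\int g\Theta\dd\mu=\sum_a\langle G_\nu\psi_a,TG_\mu(g\phi_a)\rangle
\le\|G_\nu\|_{\HS}\Big(\iint k_\mu(x,x')^2g(x)^2\dd\mu\dd\mu\Big)^{1/2}\lesssim\sqrt\Lambda\,\|g\|_{L^2(\mu)}.
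\]
Taking truncations of $\Theta$ for $g$ shows that $\int\Theta^2\dd\mu\lesssim\Lambda$. The same holds for $\Psi$. In particular, $t^\eps(x,y)=\langle\Phi(x),\Psi(y)\rangle$ for $\mu\otimes\nu$-almost all $(x,y)$.

We need this identity also at the points $(x_i,y_i)$, whose law may be singular. The continuous function $((x,\xi),(y,\xi'))\mapsto t^\eps(x,y)-\langle\xi,\xi'\rangle$ on $(\X\times\ell^2)^2$ vanishes almost everywhere for the product of the laws of $(x_1,\Phi(x_1))$ and $(y_1,\Psi(y_1))$. It therefore vanishes on the product of their supports. So almost surely the identity holds at all $(x_i,y_j)$.

\emph{Step 2: truncation.} Let $R=\sqrt{\Lambda N/q}$ and $\tilde\Phi=\Phi\,1_{\{\Theta\le R\}}$, and define $\tilde\Psi$ likewise. We have $\mu(\Theta>R)\lesssim q/N$, so by \eqref{eq:bern} only $O(q)$ sample points are affected. Let $A,B:\ell^2\to\R^N$ have rows $\tilde\Phi(x_i)/\sqrt N$ and $\tilde\Psi(y_j)/\sqrt N$. Then $AB^*$ is obtained from $S$ by setting $O(q)$ rows and columns to zero. The entries of $S$ are $\lesssim\sqrt\Lambda/N$ by \eqref{eq:t}, so $\|S-AB^*\|_{\HS}\lesssim\Delta$.

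Let $\Sigma=\diag(\sigma_a)=\int\Phi\otimes\Phi\dd\mu$. The operator $A^*A$ is an average of i.i.d.\ terms $\tilde\Phi(x_i)\otimes\tilde\Phi(x_i)$. Their Hilbert--Schmidt norms are at most $R$ and have second moment $\lesssim\Lambda$. Their mean differs from $\Sigma$ by at most $\int_{\{\Theta>R\}}\Theta\dd\mu\lesssim\Lambda/R$. Hence \eqref{eq:bern}, applied to both marginals, gives
\[
\|A^*A-\Sigma\|_{\HS}+\|B^*B-\Sigma\|_{\HS}\lesssim\Delta.
\]

\emph{Step 3: conclusion.} Put $X=A^*A$ and $Y=B^*B$. By polar decomposition, $AB^*$ and $X^{1/2}Y^{1/2}$ have the same non-zero singular values. In orthonormal eigenbases $(e_a)$ and $(e_b')$ of $X$ and $Y$, with eigenvalues $\lambda_a,\lambda_b'\ge0$,
\[
\|X^{1/2}Y^{1/2}-X\|_{\HS}^2=\sum_{a,b}\Big(\sqrt{\lambda_a\lambda_b'}-\lambda_a\Big)^2\langle e_a,e_b'\rangle^2
\le\sum_{a,b}(\lambda_b'-\lambda_a)^2\langle e_a,e_b'\rangle^2=\|Y-X\|_{\HS}^2.
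\]
So $\|X^{1/2}Y^{1/2}-\Sigma\|_{\HS}\lesssim\Delta$, and Mirsky's inequality finishes the proof.
\end{proof}

\section{Examples and lower bounds}
\subsection{Two examples}\label{sec:examples}

\paragraph{Covering numbers do not control the Hilbert--Schmidt error.}
Let $\X=\{0,1\}$ with $c(0,1)=1$, and let $N\ge2$. Take $\mu=\nu=(1-\frac1N)\delta_0+\frac1N\delta_1$, and let $T$ be the identity. Then $M_\mu=M_\nu\le2$. Since $k_\mu(0,1)\le Ne^{-1/\eps}$, the operator $T^\eps$ tends to the identity as $\eps\to0$. With probability $(1-\frac1N)^N\ge\frac14$ all samples equal $(0,0)$. In that event $t_N^\eps\equiv1$, so $\|T_N^{B,\eps}-T^\eps\|_{\HS}\to1$ as $\eps\to0$. Hence $L^1$ cannot be replaced by $L^2$ in Theorem \ref{thm:free}.

\paragraph{The linearized equation can be almost singular.}
Let $\X$ consist of two copies of the flat torus $\mathbb T^D$, with the uniform measure $\mu$. Let $c$ be the torus distance within each copy and zero between the copies. This is case (a) of Assumption \ref{ass:mass}, with $M_\mu\asymp\eps^{-D}$. By symmetry $u_\mu$ is constant. The function equal to $\pm1$ on the two copies is an eigenfunction of $G_\mu$ with eigenvalue $(s-1)/(s+1)$, where $s=\int_{\mathbb T^D}e^{-d(0,x)/\eps}\dd x\asymp\eps^D$. Thus $\|(I+G_\mu)^{-1}\|\gtrsim M_\mu$. Bounding the sum in Lemma \ref{lem:trace} by the norm of the inverse times $\sum_j\lambda_j^2\le eM_\mu$ would give only $M_\mu^2$.

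\subsection{Minimax lower bounds}
Below, $\hat t$ ranges over all estimators based on $N$ samples. They may use knowledge of $\mu$ and $\nu$.

\begin{theorem}\label{thm:lower}
Let $\mu$ and $\nu$ be any two measures that satisfy Assumption \ref{ass:mass} in case (c). For all sufficiently small $\eps$ and all $N\ge1$,
\[
\inf_{\hat t}\sup_{\pi\in\Pi(\mu,\nu)}\E\min\big\{1,\|\hat t-t^\eps\|_{L^1(\mu\otimes\nu)}\big\}
\gtrsim\min\Big\{1,\frac{\eps^{-(D_\mu+D_\nu)/(2p)}}{\sqrt N}\Big\}.
\]
Moreover, for all sufficiently large $N$,
\[
\inf_{\hat t}\sup_\pi\E\|\hat t-t\|_{L^1(\mu\otimes\nu)}\gtrsim N^{-\beta/(2\beta+D_\mu+D_\nu)},
\]
where the supremum is over the plans of Corollary \ref{cor:holder} with $L=1$.
\end{theorem}
\begin{proof}
For small $r>0$, a maximal $2r$-separated subset of $\spt\mu$ has $\asymp r^{-D_\mu}$ points $z$. The bumps $(1-d(\cdot,z)/r)_+$ are non-zero on disjoint sets and have integrals $\asymp r^{D_\mu}$. Group them in pairs, discarding one if necessary. In each pair, scale down the bump with the larger integral until the integrals agree, and take the difference. This yields $\asymp r^{-D_\mu}$ functions $\chi_a$ with
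\[
|\chi_a|\le1,\qquad\int\chi_a\dd\mu=0,\qquad\int|\chi_a|\dd\mu\asymp r^{D_\mu}.
\]
Every combination of them with coefficients in $[-1,1]$ is $(2/r)$-Lipschitz. Construct $\chi_b'$ for $\nu$ in the same way. For signs $\omega=(\omega_{ab})$ and a small constant $c_1\le\frac12$, put
\[
t_\omega(x,y)=1+\theta\sum_{a,b}\omega_{ab}\chi_a(x)\chi_b'(y),\qquad
\theta=c_1\min\big\{1,(Nr^{D_\mu+D_\nu})^{-1/2}\big\}.
\]
These are densities of plans in $\Pi(\mu,\nu)$. Both $t_\omega$ and its regularization $t_\omega^\eps$ take values in $[\frac12,\frac32]$. Clipping $\hat t$ to this interval does not increase the error and makes it at most one, so the minimum with $1$ in the loss can be ignored.

If $\omega$ and $\omega'$ differ in one sign, the relative entropy between the laws of the samples is at most
\[
N\iint\frac{(t_\omega-t_{\omega'})^2}{t_{\omega'}}\dd\mu\dd\nu\lesssim N\theta^2r^{D_\mu+D_\nu}\le c_1^2.
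\]
For small $c_1$ it is therefore at most $\frac12$. Given $\hat t$, estimate $\omega_{ab}$ by the sign that fits $\hat t$ best in $L^1$ on $\{\chi_a\ne0\}\times\{\chi_b'\ne0\}$. Each wrong sign contributes $\gtrsim\theta r^{D_\mu+D_\nu}$ to $\|\hat t-t_\omega\|_{L^1}$. Assouad's lemma gives
\begin{equation}\label{eq:assouad}
\max_\omega\E_\omega\|\hat t-t_\omega\|_{L^1}\ge c_2\theta,
\end{equation}
with $c_2>0$ independent of $r$ and $N$.

Since $t_\omega$ is $(2\theta/r)$-Lipschitz in each variable, Lemma \ref{lem:geo} gives $|t_\omega^\eps-t_\omega|\le C\theta h/r$ on the supports. Choose $r=2Ch/c_2$. Then \eqref{eq:assouad} holds for $t_\omega^\eps$ with $c_2/2$ in place of $c_2$, which is the first claim.

For the second claim choose $r=N^{-1/(2\beta+D_\mu+D_\nu)}$, so that $\theta=c_1r^\beta$. Moving one variable by a distance $\delta$ changes $t_\omega$ by at most $2\theta\min\{1,\delta/r\}\le\delta^\beta$. So $t_\omega$ is admissible, and \eqref{eq:assouad} applies.
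\end{proof}

Since $M_\mu M_\nu\lesssim\eps^{-(D_\mu+D_\nu)/p}$ here, Theorem \ref{thm:free} is optimal up to a constant. The $L^2$ norm dominates the $L^1$ norm, so the dependence on $N$ and $\eps$ in \eqref{eq:B}, and the rate in Corollary \ref{cor:holder}, are optimal for every pair of marginals in case (c). Taking $p=1$ shows that \eqref{eq:B} is also optimal over the class in case (a). Over the class in case (b) it is optimal up to a power of $\log(1/\eps)$.

\begin{thebibliography}{99}
\bibitem{Bach} F.~Bach. Self-concordant analysis for logistic regression. \emph{Electron. J. Stat.} 4, 2010.
\bibitem{Bel} D.~Belomestny. Uniform statistical convergence of empirical Sinkhorn potentials with exponential and polynomial dependence on the regularization parameter. arXiv:2608.29152.
\bibitem{Berk} R.~H.~Berk. Limiting behavior of posterior distributions when the model is incorrect. \emph{Ann. Math. Statist.} 37, 1966.
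\bibitem{BSSS} H.~Bi, C.~Sarrazin, B.~Schmitzer, and T.~D.~Stier. Entropic transfer operators for stochastic systems. arXiv:2503.05308.
\bibitem{BE} O.~Bousquet and A.~Elisseeff. Stability and generalization. \emph{J. Mach. Learn. Res.} 2, 2002.
\bibitem{CL} X.~Cheng and B.~Landa. Bi-stochastically normalized graph Laplacian: convergence to manifold Laplacian and robustness to outlier noise. arXiv:2206.11386.
\bibitem{DJ} M.~Dellnitz and O.~Junge. On the approximation of complicated dynamical behavior. \emph{SIAM J. Numer. Anal.} 36, 1999.
\bibitem{Fro} G.~Froyland. An analytic framework for identifying finite-time coherent sets in time-dependent dynamical systems. \emph{Physica D} 250, 2013.
\bibitem{GNS} A.~Gonz\'alez-Sanz, M.~Nutz, and A.~J.~Stromme. Finite-sample bounds for regularized optimal transport. arXiv:2606.25947.
\bibitem{JMS} O.~Junge, D.~Matthes, and B.~Schmitzer. Entropic transfer operators. \emph{Nonlinearity} 37, 2024.
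\bibitem{KG} V.~Koltchinskii and E.~Gin\'e. Random matrix approximation of spectra of integral operators. \emph{Bernoulli} 6, 2000.
\bibitem{Lac} C.~Lacour. Adaptive estimation of the transition density of a Markov chain. arXiv:math/0611680.
\bibitem{LOW} P.~K.~Leung, R.~Okada, and S.~L.-H.~Wong. Minimax estimation in entropic optimal transport. arXiv:2612.36049.
\bibitem{Mir} L.~Mirsky. Symmetric gauge functions and unitarily invariant norms. \emph{Quart. J. Math.} 11, 1960.
\bibitem{Pin} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1994.
\bibitem{RS} P.~Rigollet and A.~J.~Stromme. On the sample complexity of entropic optimal transport. arXiv:2206.13472.
\bibitem{RBD} L.~Rosasco, M.~Belkin, and E.~De~Vito. On learning with integral operators. \emph{J. Mach. Learn. Res.} 11, 2010.
\bibitem{Str} A.~J.~Stromme. Minimum intrinsic dimension scaling for entropic optimal transport. arXiv:2306.03398.
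\bibitem{Tsy} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{WR} C.~L.~Wormell and S.~Reich. Spectral convergence of diffusion maps: improved error bounds and an alternative normalisation. arXiv:2006.02037.
\end{thebibliography}

\end{document}
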